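\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{cite}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\title{Self-overlapping Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}\noindent
A ball immersed in a Euclidean space of its own dimension is bounded by a sphere that may pass through itself. Given only the sphere, can we tell whether there is such a ball? In the plane, Shor and Van Wyk showed how to do so in polynomial time. In $\R^3$ the question is Problem~3.19 of Kirby's list; it is known to be decidable, but its complexity has been open. We show that it is NP-complete. In $\R^n$ for $n\ge5$ the question is undecidable, and in $\R^4$ it is NP-hard and Turing equivalent to recognizing the $4$-sphere. We also determine which collections of manifolds one immersed sphere in $\R^3$ can bound: every finite list of closed connected orientable $3$-manifolds, each with a ball removed, is the complete list for some sphere.
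\end{abstract}

\section{Introduction}

This paper concerns two kinds of object: solids that are laid out in $\R^n$ in a way that may overlap itself, and the self-intersecting hypersurfaces that bound them. Going from a solid to its boundary is easy. We ask how hard it is to go back.

Manifolds, maps and homeomorphisms are piecewise linear unless we say otherwise, and the dimension $n$ is fixed. An \emph{immersion} is a map that is one-to-one near every point. Let $\Sigma$ be a closed connected $(n-1)$-manifold and let $f:\Sigma\to\R^n$ be an immersion. A \emph{filling} of $f$ is a compact $n$-manifold $W$ with boundary $\Sigma$, together with an immersion $F:W\to\R^n$ that extends $f$. Two fillings are the same if they are related by a homeomorphism that fixes $\Sigma$ and commutes with the maps to $\R^n$. When some filling is a ball, we say that $f$ \emph{bounds a ball}.

As the input to an algorithm, $f$ is given by a triangulation of $\Sigma$ and rational coordinates for the vertices, and is linear on each simplex. It is in \emph{general position} if the images of any pairwise disjoint simplices meet transversally. In $\R^3$ this allows only double curves and isolated triple points. Our lower bounds hold for spheres in general position, and our upper bounds do not need this assumption.

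The plane curves that bound immersed disks were characterized by Titus~\cite{Titus} and Blank (see~\cite{Poenaru}), and Shor and Van Wyk~\cite{SvW} recognized them in polynomial time. Eppstein and Mumford~\cite{EM} proved that it is NP-complete to decide whether a curve bounds an immersed surface of unrestricted genus. One dimension higher, Problem~3.19 of Kirby's list~\cite{Kirby} asks which immersed $2$-spheres bound immersed $3$-balls. Pappas~\cite{Pappas} constructed all fillings of a hypersurface by Morse theory, and finite procedures for surfaces were given by Masuda and Nagase and by Zhao; see~\cite{Konkel} for this history. Recently Konkel~\cite{Konkel} described the fillings in every dimension by a finite obstruction theory. Combined with $3$-ball recognition, this decides Kirby's question. These methods come with no polynomial time bound, and Konkel raises the problem of determining the complexity.

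\begin{table}[t]
\centering
\begin{tabular}{c|l|l}
$n$ & \ Does the sphere bound a ball? & \ Does it have any filling?\\ \hline
$2$ & \ polynomial~\cite{SvW} & \ NP-complete~\cite{EM}\\
$3$ & \ NP-complete & \ NP-complete\\
$4$ & \ NP-hard; equivalent to recognizing $S^4$\ \ & \ NP-complete\\
$\ \ge5\ $ & \ undecidable & \ NP-hard
\end{tabular}
\medskip
\caption{Filling an immersed sphere in $\R^n$. The last three rows are proved here.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} shows our answers. The easy case in the plane, that of a ball, becomes NP-complete in space. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no system of efficiently checkable obstructions can answer Kirby's question. From dimension five on there is no algorithm at all, even though each sphere has only finitely many fillings. We do not settle decidability in dimension four, but we show that it is the same question as for $4$-sphere recognition.

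Our starting point is the idea behind the reduction of Eppstein and Mumford. Where a filling is three layers thick, each hole must choose a layer, and overlapping holes must choose different layers. A filling therefore colors the intersection graph of the holes. To make the boundary connected, they join the holes to the outside by strips. This adds handles, so their fillings are not disks, and the same construction in space does not give balls. We replace each hole by a dead-end tunnel, which leaves the topology unchanged. The difficulty is that a tunnel seems to have no choice to make, since its mouth determines its layer. We restore the choice by leading the tunnel through a \emph{switch}, a sphere that bounds several balls, in which the same path comes out on different layers.

Tunnels and switches also give control over the topology of the fillings. Pappas asked whether all fillings of an immersion must be homeomorphic (see~\cite{Konkel}). Eliashberg's folding theorem~\cite{Eliashberg} produces pairs that are not, but says nothing about what other fillings are present. We show that any chosen set of fillings can be kept while all the others are destroyed. It follows that in $\R^3$ the whole list of fillings of a sphere can be prescribed.

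Apart from their place in topology, these questions arise in geometry processing, where one wants to mesh the inside of a surface that accidentally intersects itself~\cite{LB}. Our results show that deciding whether there is an inside is already hard for surfaces of genus zero with a bounded number of overlapping layers.

\section{Further definitions and an example}
\label{sec:defs}

From now on $n\ge3$, except when we describe planar cross-sections. No closed $n$-manifold immerses in $\R^n$, so every filling is connected. A \emph{lift} of a map $h:X\to\R^n$ to a filling $(W,F)$ is a map $\tilde h:X\to W$ with $F\tilde h=h$. Because $F$ is locally one-to-one, two lifts of a connected space that agree at one point agree everywhere. The \emph{thickness} of a filling at a point outside $f(\Sigma)$ is the number of preimages of that point.

\begin{lemma}
\label{lem:germ}
All fillings of $f$ induce the same orientation on $\Sigma$, have the same thickness at each point, and agree on a neighborhood of $\Sigma$.
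\end{lemma}
\begin{proof}
Orient $W$ by $F$, and $\Sigma$ as its boundary. Then the thickness at a point is the winding number of $f$ around it. These numbers are nonnegative and not all zero, which can be true for only one orientation of $\Sigma$. Near a point of $\Sigma$, the map $F$ embeds $W$ onto one of the two sides of the local sheet of $f$, and the orientation says which. The resulting local identifications between two fillings are unique, so they fit together.
\end{proof}

We may therefore speak of the thickness of $f$, and of its \emph{inner} and \emph{outer} sides, whenever it has a filling.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.38]
\begin{scope}
\fill[blue,opacity=0.2] (-4,-6)--(3,-6)--(3,4)--(-2,-1)--(-2,3)--(-4,5)--cycle;
\fill[red,opacity=0.2] (-3,6)--(-3,-4)--(2,1)--(2,-3)--(3,-4)--(3,6)--cycle;
\fill[green,opacity=0.45] (-2,1)--(2,-3)--(2,-1)--(-2,3)--cycle;
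\draw[thick] (-4,-6)--(3,-6)--(3,4)--(-2,-1)--(-2,1)--(3,-4)--(3,6)--(-3,6)--(-3,-4)--(2,1)--(2,-1)--(-4,5)--cycle;
\node at (0,-4.7) {lower}; \node at (0,4.7) {upper}; \node at (-0.5,-7.2) {state 1};
\end{scope}
\begin{scope}[xshift=13cm]
\fill[blue,opacity=0.2] (-4,-6)--(3,-6)--(3,4)--(2,3)--(2,-1)--(-4,5)--cycle;
\fill[red,opacity=0.2] (-3,6)--(-3,-4)--(-2,-3)--(-2,1)--(3,-4)--(3,6)--cycle;
\fill[green,opacity=0.45] (-2,-3)--(2,1)--(2,3)--(-2,-1)--cycle;
\draw[thick] (-4,-6)--(3,-6)--(3,4)--(-2,-1)--(-2,1)--(3,-4)--(3,6)--(-3,6)--(-3,-4)--(2,1)--(2,-1)--(-4,5)--cycle;
\node at (0,-4.7) {lower}; \node at (0,4.7) {upper}; \node at (-0.5,-7.2) {state 2};
\end{scope}
\end{tikzpicture}
\caption{The planar switch. In each state a diagonal strip joins two overlapping sheets.}
\label{fig:switch}
\end{figure}

Our basic example is a polygonal form of Milnor's curve, which bounds two different disks~\cite{Poenaru}. We call it the \emph{planar switch}, and call the disks its two \emph{states} (Figure~\ref{fig:switch}). Each consists of a lower sheet, an upper sheet and a strip, made of quadrilaterals with the following ranges of $y$:
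\[
\begin{array}{l|c|c|c|c}
 & x\le-2 & \ |x|\le2,\text{ state 1}\ & \ |x|\le2,\text{ state 2}\ & 2\le x\le3\\ \hline
\text{lower sheet }(x\ge-4)\ & \ [-6,\,1-x]\ & [-6,\,x+1] & [-6,\,1-x] & [-6,\,x+1]\\
\text{upper sheet }(x\ge-3) & [x-1,\,6] & [x-1,\,6] & [-x-1,\,6] & \ [-x-1,\,6]\\
\text{strip} & & [-x-1,\,1-x] & [x-1,\,x+1] &
\end{array}
\]
Consecutive pieces of a sheet are glued along the overlap of their vertical sides. In state~1 the strip is glued to the lower sheet on the left and to the upper sheet on the right. In state~2 it is glued to the upper sheet on the left and to the lower sheet on the right. Either way, seven quadrilaterals are glued in the pattern of a tree, and form an immersed disk whose boundary is the closed polygon
\[
\begin{gathered}
(-4,-6),\ (3,-6),\ (3,4),\ (-2,-1),\ (-2,1),\ (3,-4),\\
(3,6),\ (-3,6),\ (-3,-4),\ (2,1),\ (2,-1),\ (-4,5).
\end{gathered}
\]

Consider the following polygonal paths, each lifted so as to start on the boundary of the lower sheet:
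\begin{align*}
\alpha&:\ (-\tfrac52,-6),\ (-\tfrac52,\tfrac52),\ (\tfrac52,-\tfrac52),\ (3,0);\\
\beta&:\ (3,0),\ (\tfrac52,\tfrac52),\ (-\tfrac52,-\tfrac52),\ (-\tfrac52,-5),\ (\tfrac52,-5),\ (3,0).
\end{align*}
In state~1, the path $\beta$ stays in the lower sheet, while $\alpha$ follows the strip and ends on the boundary of the upper sheet. In state~2, the path $\alpha$ stays in the lower sheet, while $\beta$ follows the strip and runs into the boundary of the upper sheet at $(-\frac52,-\frac72)$. We say that state~1 \emph{diverts} $\alpha$ and that state~2 diverts $\beta$.

Multiplying by an interval would not give a sphere with two fillings, since the two ends of the product would record the state. We spin the disk instead. Write points of $\R^n$ as $(x,y,z)$ with $z\in\R^{n-2}$, and put
\[
r(x,z)=\max(|x+4|,\|z\|_\infty)-4.
\]
Let $D$ be a disk immersed in the half-plane $x\ge-4$, meeting the line $x=-4$ in one boundary side. Its \emph{spin} is the set of triples $(p,x,z)$ such that $p\in D$ has first coordinate $r(x,z)$, immersed in $\R^n$ by using the second coordinate of $p$ as $y$. This is $D\times S^{n-2}$ with each sphere over that side shrunk to a point, so it is a ball. Its boundary depends only on the boundary of $D$. In the region $x+4>\|z\|_\infty$ it coincides with the product $D\times\R^{n-2}$, so paths in $D$ can be followed in the spin. A \emph{switch} is the immersed sphere that bounds the spin of the planar switch.

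\begin{lemma}
\label{lem:switch}
A switch has exactly two fillings, the spins of the two states.
\end{lemma}
\begin{proof}
These two are different because the lifts of $\alpha$ end at different points of the sphere. Now take any filling, and regard $y$ as vertical. The sphere consists of vertical walls at $r=-3,-2,2,3$, three floors $y=-6$, $r-1$, $-r-1$, and three ceilings $y=6$, $r+1$, $1-r$. The preimage of a vertical line that misses the walls is a union of segments, which match the floors on that line with the ceilings. Each segment persists when the line moves slightly. So the matching is constant on each of the connected zones $r<-3$, $-3<r<-2$, $-2<r<2$ and $2<r<3$.

The first zone has only one segment. In the second and fourth zones, Lemma~\ref{lem:germ} applied along the walls at $r=-3$ and $r=3$ forces the matchings in the table. The wall at $r=-2$ adjoins only one of the two segments of the second zone, and the other one continues into the third zone. Hence the third zone contains $[-6,1-r]$ or $[r-1,6]$. It does not contain $[-r-1,r+1]$, which is empty for $r<-1$. This leaves only the two matchings in the table. Finally, the matchings determine how the zones are glued, since a segment, or its part below or above a wall, continues along with its floor or ceiling.
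\end{proof}

\section{Finding a filling}

It is known that fillings can be described by finite gluing data~\cite{Pappas,Konkel}. We need a version with a size bound.

\begin{theorem}
\label{thm:np}
An immersion has finitely many fillings. For $n\le4$ they can be listed by an algorithm, and the existence of a filling is in NP. For $n=3$, bounding a ball is in NP.
\end{theorem}
\begin{proof}
Take a cube containing $f(\Sigma)$ in its interior, and a triangulation $\T$ of it in which the image of each simplex of $\Sigma$ is a subcomplex. For fixed $n$, this can be found in polynomial time by triangulating an arrangement of hyperplanes. Subdivide $\Sigma$ so that $f$ is simplicial.

Let $(W,F)$ be a filling and $\sigma$ an open simplex of $\T$. The map $F^{-1}(\sigma)\to\sigma$ is proper, and it is a local homeomorphism. This is clear at interior points of $W$. Near a point of $\Sigma$, local injectivity shows that $F^{-1}(\sigma)$ coincides with the open simplex of $\Sigma$ through that point. So $F^{-1}(\sigma)$ is a disjoint union of copies of $\sigma$. These copies triangulate $W$, and by local injectivity the star of each vertex maps isomorphically to a subcomplex of $\T$. We call the $n$-simplices of this triangulation the \emph{cells} of $W$.

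The number of cells over an $n$-simplex of $\T$ is a winding number, so it is at most the number of facets of the input. Thus every filling is a complex of polynomial size. We can guess this complex, its map to $\T$ and the identification of its boundary with $\Sigma$, and check that each vertex star is embedded.

It remains to check that the vertex links are spheres or balls, and for the last claim that $W$ is a ball. In dimension two this is easy. Recognition of the $3$-sphere is in NP, by Ivanov~\cite{Ivanov} and Schleimer~\cite{Schleimer}, and a $3$-manifold bounded by a $2$-sphere is a ball exactly when coning off its boundary gives a $3$-sphere.
\end{proof}

\section{Hardness of filling for immersed spheres}

We reduce from graph $3$-colorability. We first describe the effect of tunnels on the set of fillings, then build the sphere, and finally move it into general position.

\subsection{Tunnels}

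Suppose that $f$ has a filling. A \emph{tunnel} is an immersed $n$-ball $B$ with an $(n-1)$-ball in its boundary, the \emph{mouth}, that is identified with a ball in $\Sigma$. We require that a neighborhood of the mouth in $B$ lift to an embedding on the inner side of $\Sigma$, meeting $\Sigma$ only in the mouth. In a \emph{system} of tunnels the mouths are disjoint, and some point of positive thickness lies outside the images of all the tunnels.

A system \emph{fits} a filling $W$ if these lifts extend to disjoint embeddings of the whole tunnels in $W$, still meeting $\Sigma$ only in the mouths. Whether or not it fits anything, we can \emph{drill} it, by replacing each mouth with the rest of the boundary of its tunnel. The result is an immersion $g$ of a manifold homeomorphic to $\Sigma$. Konkel~\cite{Konkel} gives examples in which a finger move of this kind destroys all fillings. The general rule is as follows.

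\begin{lemma}
\label{lem:drill}
The fillings of $g$ correspond one-to-one to the fillings of $f$ that the system fits. Corresponding fillings are homeomorphic.
\end{lemma}
\begin{proof}
If the system fits $W$, removing the tunnels leaves a filling of $g$. Removing a ball that meets the boundary in an $(n-1)$-ball is an elementary shelling, and does not change the homeomorphism type~\cite{RS}.

Conversely, let $W'$ fill $g$. With the orientation inherited from $\Sigma$, the winding number of $g$ is positive at a point of positive thickness missed by the tunnels. So this is the orientation that $W'$ induces. Along the wall of each tunnel $B$, the manifold $W'$ therefore lies on the side opposite to $B$. Along the rim of the mouth it occupies the inner side of $\Sigma$ with $B$ removed. Gluing the tunnels to $W'$ thus gives an immersed manifold, which is a filling of $f$ that the system fits. Since lifts are unique, the two constructions are inverse to each other.
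\end{proof}

We will specify tunnels by their cores. A \emph{wire} is a finite tree immersed in $\R^n$, with one leaf, its \emph{root}, identified with a point inside a facet of $\Sigma$, and leaving that facet on the inner side. A set of wires with distinct roots fits $W$ if the wires lift to disjoint embeddings that meet $\Sigma$ only at their roots. Thickening the wires gives a system of tunnels. As there are finitely many fillings, a thin enough thickening fits exactly the fillings that the wires fit.

The next lemma is the coloring argument of Eppstein and Mumford, with tunnels in place of holes. It assumes nothing about the fillings outside one box.

\begin{lemma}
\label{lem:color}
Let $g$ be obtained from $f$ by drilling one tunnel $B_v$ for each vertex $v$ of a graph $G$. Let $R$ be an open box, disjoint from $f(\Sigma)$, on which $f$ has thickness three. Suppose that each $B_v$ contains a connected set $C_v$ that is mapped into $R$, and that the images of $C_u$ and $C_v$ meet for every edge $uv$. If $g$ has a filling, then $G$ is $3$-colorable.
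\end{lemma}
\begin{proof}
By Lemma~\ref{lem:drill}, the tunnels fit some filling $W$ of $f$. The part of $W$ over $R$ is a three-sheeted covering space of a box, so it consists of three copies of $R$. Color $v$ by the copy that contains $C_v$. If adjacent vertices had the same color, their tunnels would share a point of $W$.
\end{proof}

\subsection{Letting each tunnel choose a layer}

We first make a planar disk with three exits. Take a planar switch, and a second one translated by $(7,0)$. Glue the right side $\{3\}\times[-6,4]$ of the first lower sheet to the left side of the second lower sheet. Glue the rectangle $[3,10]\times[-4,6]$ to the right side of the first upper sheet. For each pair of states this gives an immersed disk $D$, and the boundary of $D$ is the same for all four pairs.

This boundary covers the segment $\{10\}\times[-1,1]$ three times: on the rectangle, on the second upper sheet and on the second lower sheet. Call these three arcs the \emph{exits}. Let $\alpha'$ be the path that follows $\alpha$ and then continues through $(\frac92,\frac52)$ and $(\frac{19}2,-\frac52)$ to $(10,0)$. If the first switch is in state~1, the lift of $\alpha'$ crosses the rectangle and ends at the first exit. Otherwise it enters the second switch, and ends at the second or third exit according to the state there. In every case only its endpoints are on the boundary.

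Let $\gamma$ be the boundary arc of $D$ that contains all three exits, avoids the side $x=-4$, and is as short as possible. It lies in $x\ge-2$ and avoids the bottom side $y=-6$. Attach a thin immersed band $\gamma\times[0,2]$ to the outer side of $D$ along $\gamma\times\{0\}$, keeping it in $x<11$. Over the exits, let the band be given by $(p,t)\mapsto p+(\epsilon t,0)$ for a small constant $\epsilon$.

Now let $G$ have vertices $1,\dots,N$ and $m\ge1$ edges. Form an immersed disk $E$ from the outer half $\gamma\times[1,2]$ of the band by attaching a separate copy of the rectangle $[10+2\epsilon,m+13]\times[-1,1]$ beyond each exit. Put $z_v=(30v,0,\dots,0)$ and $Q=[0,30N+30]\times[-2,2]^{n-3}$. We assemble a solid from the following immersed balls:
\begin{enumerate}
\item the \emph{hub} $E\times Q$;
\item for each vertex $v$, a copy $V_v$ of the spin of $D$, translated by $z_v$;
\item for each vertex $v$, the \emph{pad} $\gamma\times[0,1]\times(z_v+[-1,1]^{n-2})$.
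\end{enumerate}
The face of the pad over $\gamma\times\{0\}$ lies in the region where $V_v$ is a product, and we glue it to $V_v$ there. We glue the opposite face to the hub. The pieces are glued along $(n-1)$-balls in the pattern of a tree, and lie on opposite sides of each gluing, so the result is an immersed ball. The states in the different $V_v$ can be chosen independently, and every choice has the same boundary sphere $f$.

The wire for $v$ follows $\alpha'$ in the plane $z=z_v$, and continues along the line $y=0$ up to $x=m+12$. If the $j$th edge of $G$ is $uv$, with $u<v$, we give the wire for $u$ a branch through the points
\[
(11+j,\,0,\,z_u),\quad (11+j,\,\tfrac12,\,z_u),\quad (11+j,\,\tfrac12,\,z_v),\quad (11+j,\,0,\,z_v).
\]
Each wire is embedded in $\R^n$, and two wires meet exactly when their vertices are adjacent. Thicken them to tunnels $B_v$. A small radius independent of $G$ ensures that each tunnel on its own fits for every choice of states, and that tunnels of nonadjacent vertices have disjoint images. Tunnels of adjacent vertices overlap only in $x>11$. Let $g_G$ be the sphere obtained by drilling all of them.

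\begin{lemma}
\label{lem:reduction}
If $G$ is $3$-colorable, then $g_G$ bounds a ball. Otherwise $g_G$ has no filling.
\end{lemma}
\begin{proof}
Over $x>11$, the solid consists of three copies of one box, one for each exit. Given a $3$-coloring, choose the states in $V_v$ so that $\alpha'$ ends at the exit numbered by the color of $v$. Tunnels of adjacent vertices then lie in different copies of the box. So the system fits a ball, and Lemma~\ref{lem:drill} gives a ball bounded by $g_G$.

For the converse, apply Lemma~\ref{lem:color}. Let $C_v$ be the part of the wire for $v$ with $x\ge12$, and let $R$ be an open box that contains these parts and has its closure in the interior of $[11,m+13]\times[-1,1]\times Q$.
\end{proof}

\subsection{Spheres in general position}

Triangulate the union of $\Sigma$ and the tunnels so that its map to $\R^n$ is linear on simplices. This takes polynomial time. For $n=3$ the drilled sphere needs only $O(N+m)$ triangles, since it is assembled from that many pieces of constant size. Construct $\T$ as in Theorem~\ref{thm:np}, making the tunnels simplicial as well. Its coordinates have polynomially many bits. We can therefore compute a number $\delta>0$, also with polynomially many bits, such that $\T$ stays embedded whenever its vertices move by less than~$\delta$.

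Move the vertices of $\Sigma$ and of the tunnels by less than $\delta$, extending linearly. In each of the balls considered above, every vertex star is a copy of a subcomplex of $\T$, so these balls remain immersed when their vertices on $\Sigma$ and in the tunnels move along. Thus $f$ still has a filling, the $B_v$ are still tunnels, and $g_G$ still bounds a ball if $G$ is colorable. If $\delta$ is also below a suitable constant, then $R$ still misses $f(\Sigma)$ and the unmoved sets $C_v$ still lie inside the tunnels, so Lemma~\ref{lem:color} still applies. Hence Lemma~\ref{lem:reduction} survives every such motion.

General position is guaranteed by the nonvanishing of polynomially many nonzero polynomials of bounded degree in the coordinates. We achieve it by fixing the coordinates one at a time, each from a polynomial number of nearby values, so that none of these polynomials becomes identically zero.

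The images of the $V_v$ are disjoint, so the winding numbers of $g_G$ are bounded by a constant. Together with Theorem~\ref{thm:np}, this proves our main result.

\begin{theorem}
\label{thm:hard}
It is NP-complete to decide whether an immersed $2$-sphere in $\R^3$ bounds a ball, and NP-complete to decide whether it has a filling. For every $n\ge3$, it is NP-hard to distinguish immersed spheres in $\R^n$ that bound a ball from those that have no filling, even for spheres in general position with bounded winding numbers.
\end{theorem}

Under the exponential time hypothesis, $3$-colorability cannot be decided in time $2^{o(N+m)}$~\cite{IPZ}. The linear size of the reduction therefore gives:

\begin{corollary}
Under the exponential time hypothesis, neither problem in $\R^3$ can be solved for spheres with $t$ triangles in time $2^{o(t)}$ times a polynomial in the input length.
\end{corollary}

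\section{Recognizing a ball from its boundary}

In higher dimensions there is a second source of difficulty, that of recognizing a ball once we have it. It is not enough to immerse a complicated manifold and present its boundary, because that boundary might bound a ball as well. We exclude all other fillings by drilling. Overlapping parts of a tunnel must lie on different layers, so by occupying all layers but one we can force a branch into the remaining layer.

\begin{lemma}
\label{lem:unique}
For every filling $(W,F)$ of $f$, one can construct a wire that fits $W$ and no other filling. Its root can be any point inside a facet of the subdivided $\Sigma$.
\end{lemma}
\begin{proof}
Divide $W$ into cells as in Theorem~\ref{thm:np}. Join the root to the center of its cell. Choose a spanning tree of the adjacency graph of the cells, and for each of its edges join the two centers by an arc through the common facet.

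Next, for each ordered pair $(\sigma,\tau)$ of adjacent cells, choose a new point $q$ in the interior of $F(\tau)$. Add a branch from the center of $\sigma$, through the common facet, to the point of $\tau$ over $q$. In every other cell over $F(\tau)$, add a branch within that cell from its center to its point over $q$. Since $n\ge3$, all these arcs can be chosen disjoint except at the centers. They form a tree embedded in $W$, and so a wire that fits $W$.

Suppose that the wire fits $W'$. The center of each cell $\sigma$ lifts to the center of a cell $\varphi(\sigma)$ of $W'$ over the same simplex. The map $\varphi$ is one-to-one because the lift is, and it is onto because the thicknesses agree. For a pair $(\sigma,\tau)$ as above, the point over $q$ is already occupied in every cell over $F(\tau)$ except $\varphi(\tau)$. So the branch from $\varphi(\sigma)$ ends in $\varphi(\tau)$, and these two cells are glued along the corresponding facet.

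A triangulated manifold is obtained from its cells by the facet gluings alone, so $\varphi$ defines a lift $W\to W'$ of $F$. This lift fixes the root. It therefore agrees near the connected set $\Sigma$ with the identification of Lemma~\ref{lem:germ}. It is thus a local homeomorphism everywhere, and hence a covering map. Being bijective on cells, it is a homeomorphism, and $W'$ is the same filling as $W$.
\end{proof}

\begin{lemma}
\label{lem:generic}
If $f$ has a filling, there is an immersion $g$ of $\Sigma$ in general position whose fillings correspond one-to-one to those of $f$, with corresponding fillings homeomorphic.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:germ} and Theorem~\ref{thm:np}, all fillings share a collar of $\Sigma$. Take a parallel copy of $\Sigma$ inside it, and subdivide this copy finely. Using the map to $\R^n$ as local coordinates, move its vertices slightly to rational points in general position. Let $g$ be the resulting immersion. The region between $\Sigma$ and the moved copy is still a collar common to all fillings. Removing this collar and gluing it back are inverse operations between the fillings of $f$ and those of $g$.
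\end{proof}

\begin{lemma}
\label{lem:sphere}
From a triangulated closed $n$-manifold $M$ with the integral homology of a sphere, one can compute an immersed sphere in general position in $\R^n$ that bounds a ball if and only if $M$ is a sphere.
\end{lemma}
\begin{proof}
Let $W$ be $M$ with the interior of one $n$-simplex removed. Then $W$ is a ball if and only if $M$ is a sphere~\cite{RS}. Since $W$ is acyclic, the obstructions to smoothing it~\cite{HM} and to trivializing its tangent bundle vanish. A connected parallelizable $n$-manifold with nonempty boundary immerses smoothly in $\R^n$~\cite{Phillips}, and a smooth immersion of a compact manifold can be approximated by a piecewise linear one~\cite{Munkres}. Being an immersion is a checkable and open condition on the vertex positions. So we can find an immersion of $W$ by searching through its subdivisions and through rational positions for their vertices.

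Drill a regular neighborhood in $W$ of the wire of Lemma~\ref{lem:unique}. By Lemma~\ref{lem:drill}, the resulting sphere has exactly one filling, which is homeomorphic to $W$. We have this filling explicitly, so we can carry out the construction of Lemma~\ref{lem:generic} in it.
\end{proof}

Novikov proved that, for each $n\ge5$, no algorithm decides whether a triangulated closed $n$-manifold is a sphere~\cite{VKF,CL}. This gives the remaining entries of Table~\ref{tab:results}.

\begin{theorem}
For every $n\ge5$, it is undecidable whether an immersed sphere in general position in $\R^n$ bounds a ball. For $n=4$, this problem is Turing equivalent to deciding whether a triangulated closed $4$-manifold is the standard $4$-sphere.
\end{theorem}
\begin{proof}
Homology is computable, and a manifold with the wrong homology is not a sphere. So Lemma~\ref{lem:sphere} reduces sphere recognition to our problem in every dimension. For the converse when $n=4$, list the fillings by Theorem~\ref{thm:np}, cone off the boundary of each, and ask whether any of the results is a sphere.
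\end{proof}

\section{The set of fillings of an immersion}

Lemma~\ref{lem:unique} isolates one filling. To keep several, we use switches to turn its wires on and off. This requires adding material to the solid, which may create unwanted fillings, and we begin by showing how to remove those.

Let $f_0,\dots,f_k$ be immersions that have fillings and whose images have disjoint convex hulls. Attach finitely many immersed balls, called \emph{connectors}, to their outer sides, along disjoint $(n-1)$-balls. The images of the connectors may overlap anything. We assume that fillings of the $f_i$, together with the connectors, form an immersed manifold with connected boundary $\Sigma'$. Call the fillings of $\Sigma'$ that arise in this way \emph{standard}.

\begin{lemma}
\label{lem:pin}
There is a set of wires rooted on $\Sigma'$ that fits every standard filling and no other. Their images can be chosen to avoid any given finite graph in $\R^n$.
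\end{lemma}
\begin{proof}
Give each connector an open regular neighborhood $P$, so small that these neighborhoods are disjoint and common to all standard fillings. The set $P\setminus\Sigma'$ is simply connected, and $P\cap\Sigma'$ is connected because $n\ge3$. Wires embedded disjointly in these neighborhoods fit every standard filling. Let $W'$ be any filling.

Suppose first that some path, starting on $P\cap\Sigma'$ and continuing in $P\setminus\Sigma'$, has a lift to $W'$ that runs into the boundary. Alter the path near the first such point so that the lift meets a facet transversally. This path, and every small perturbation of it, is a wire that does not fit $W'$.

Otherwise all such paths lift to the interior of $W'$. By simple connectivity, each $P\setminus\Sigma'$ then lifts to $W'$. The lift agrees with the identification of Lemma~\ref{lem:germ} near the connected set $P\cap\Sigma'$, so it extends to $P$. Suppose that two different points of these neighborhoods have the same lift. Both are interior points, and two wires that lead to them within their neighborhoods do not fit $W'$. The common image of their tips can be varied in an open set.

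In the remaining case, the neighborhoods embed disjointly in $W'$. Cutting out the connectors leaves an immersed manifold bounded by $f_0,\dots,f_k$. Its thickness is the sum of their winding numbers, which vanishes outside their convex hulls. So it splits into one filling of each $f_i$, and $W'$ is standard.

Each of the finitely many nonstandard fillings is thus excluded by one or two wires. By general position, all these wires can be embedded disjointly in the neighborhoods, with images that avoid the given graph.
\end{proof}

\begin{theorem}
\label{thm:select}
Let $W_1,\dots,W_k$ be distinct fillings of $f:\Sigma\to\R^n$, where $k\ge1$ and $n\ge3$. Then some immersion of $\Sigma$ in general position has exactly $k$ fillings, and they are homeomorphic to $W_1,\dots,W_k$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unique}, choose wires $T_i$, rooted at points $p_i$ with distinct images, such that $T_i$ fits only $W_i$. By general position, no other point of these wires maps to any $f(p_j)$. Choose small balls around the $p_j$ in $\Sigma$ whose images likewise meet the wires only at the roots. Place $k$ switches far from $f(\Sigma)$ and from each other. Join the ball around $p_i$ by a solid tube to the $i$th switch, at the point of its lower sheet where $\alpha$ ends and $\beta$ begins and ends.

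We use $k+1$ wires. For $1\le i\le k$, the $i$th wire follows $\alpha$ through the $i$th switch, runs along the tube to $p_i$, and continues as $T_i$. The last wire is a path that starts on $\Sigma$ and travels in a collar common to all fillings of $f$. It visits each switch in turn, going out along the tube, following $\beta$, and returning along the tube. At the end it crosses $\Sigma$ transversally, away from the tubes. Perturb this path so that its image is embedded and misses the other wires.

These descriptions give the routes when no switch diverts the wires. A diverted wire instead reaches the boundary of an upper sheet. At each of the $2k$ points where this can happen, attach a \emph{sleeve}: an immersed ball formed by thickening the whole remainder of that wire. A diverted wire then continues inside its sleeve and meets no further obstacle. Regard the tubes and sleeves as connectors, and add the wires of Lemma~\ref{lem:pin}, with images disjoint from those of our $k+1$ wires.

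Only standard fillings can now be fitted. By Lemma~\ref{lem:switch}, such a filling consists of a filling $W$ of $f$ and a state for each switch. It is homeomorphic to $W$, since the added balls are attached in the pattern of a tree. The last wire fits if and only if some switch diverts it, that is, some switch is in state~2. The $i$th wire fits if the $i$th switch is in state~1. If that switch is in state~2, the wire enters $W$ at $p_i$ and cannot leave through a tube, so it fits if and only if $W=W_i$.

As the $W_i$ are distinct, the wires can all fit only when exactly one switch is in state~2, say the $i$th, and $W=W_i$. In that case their lifts are also disjoint, because for $j\ne i$ the $j$th wire stays in its own switch and sleeve. So they fit exactly $k$ fillings. Drill them and apply Lemmas~\ref{lem:drill} and~\ref{lem:generic}.
\end{proof}

To supply fillings to choose from, we use Eliashberg's folding theorem~\cite{Eliashberg}. Let a closed smooth $n$-manifold be the union of two compact connected pieces with a common nonempty boundary. Glue the tangent bundles of the pieces along the boundary, matching inward normal with inward normal. The theorem states that if this bundle is trivial, then the manifold has a map to $\R^n$ that folds along the common boundary and is an immersion elsewhere. After reparametrizing collars and taking a piecewise linear approximation, the two pieces are fillings of a single immersion.

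\begin{corollary}
Let $M_1,\dots,M_k$ be closed connected orientable $3$-manifolds, with repetitions allowed. There is an immersed $2$-sphere in general position in $\R^3$ that has exactly $k$ fillings, the $i$th being $M_i$ with an open ball removed.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:reduction} covers $k=0$. Otherwise, split each $M_i$ into a ball and its complement. Both pieces are parallelizable, and $\pi_2(SO(3))=0$, so the glued bundle is trivial. We obtain a sphere $f_i$ with two distinct fillings, a ball and the punctured $M_i$. (If $M_i$ is itself a sphere, take $f_i$ to be a switch.) Join $f_1,\dots,f_k$ in a chain by solid tubes. For each $i$, filling $f_i$ by the punctured $M_i$ and the others by their balls gives a filling homeomorphic to the punctured $M_i$. These $k$ fillings are distinct, so Theorem~\ref{thm:select} applies.
\end{proof}

Every immersed $2$-sphere has finitely many fillings, all connected and orientable, so the corollary describes all the lists that can occur.

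We have not tried to minimize the winding numbers in Theorem~\ref{thm:hard}. The coloring argument uses three layers, and so does a single switch, but the hub and the second switch add more. We leave open whether bounding a ball in $\R^3$ is already NP-complete for spheres whose winding numbers never exceed three.

\end{document}
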